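# A short proof of Yau's strictification theorem and of May's conjecture on bimonoidal functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yau proved that multiplicatively strong symmetric bimonoidal functors between bipermutative categories can be strictified up to adjunction. We give a short proof from the definitions, using no coherence theorem and no theory of 2-monads. The left adjoint we obtain is strict, which is more than Yau's theorem asserts. The same proof applies to arbitrary symmetric bimonoidal functors, and so proves May's conjecture.

## 1. Introduction

Throughout, *bimonoidal functor* means lax symmetric bimonoidal functor. The definitions are recalled in Section 2.

### Known results

May showed that lax symmetric monoidal functors between permutative categories can be replaced by strict ones, functorially and up to adjunction [M1, Prop. 4.3]. He conjectured the analogue for bipermutative categories [M2, 13.1]. The best previous result that I know of is the following.

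**Theorem (Yau [Y, §3]).** *There is a functor $Q$ from small bipermutative categories and multiplicatively strong bimonoidal functors to small bipermutative categories and strict bimonoidal functors. For each bipermutative category $A$ there is a bimonoidal adjunction $L\dashv R$, with $L:QA\to A$, such that:*

1. *the counit is the identity;*
2. *$L$ is additively strict, multiplicatively strictly unital and strong, and natural in strict bimonoidal functors;*
3. *$R$ is multiplicatively strong, and natural in multiplicatively strong bimonoidal functors.*

Yau leaves open whether the multiplicatively strong hypothesis can be removed.

### What is new

Fix one of two meanings for the word **admissible**:

- **Case I:** multiplicatively strong bimonoidal functor.
- **Case II:** arbitrary bimonoidal functor.

In both cases, admissible functors are closed under composition and include the strict ones.

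**Theorem A.** *One can assign to each bipermutative category $A$ a bipermutative category $QA$, small if $A$ is small, and to each admissible $f:A\to B$ a strict bimonoidal functor $Qf:QA\to QB$, preserving identities and composition. For each $A$ there is a bimonoidal adjunction $L_A\dashv R_A$, with $L_A:QA\to A$, such that:*

1. *$L_AR_A=\mathrm{Id}_A$ as bimonoidal functors, and the counit is the identity;*
2. *$L_A$ is strict, and $L_B\circ Qf=f\circ L_A$ for every strict $f:A\to B$;*
3. *$R_A$ is admissible, and $Qf\circ R_A=R_B\circ f$ for every admissible $f:A\to B$.*

Case I is Yau's theorem with a stronger clause (2). Case II is the exact bipermutative analogue of May's proposition, and so is May's conjecture.

Yau's proof is the only earlier one that I know of. It builds a category of expanded formal polynomials and specifies all the structure by formulas. This takes nine definitions, each with its own verifications, three lemmas, and a final check of the adjunction. Expanding a product requires distributivity isomorphisms, so Laplaza's coherence theorem [Lap] is used repeatedly.

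Here nothing is expanded. Lemma 1 constructs $R:A\to QA$ as the universal admissible functor out of $A$. This gives everything except the unit of the adjunction. Lemma 2 shows that the candidates for the components of the unit form a bipermutative category, by one line of calculation for each axiom of a bimonoidal functor. The universal property then supplies the unit and all its properties at once.

### Credit for the method

Lemma 1 is the classical construction of a free algebra inside a product, due to Birkhoff and underlying Freyd's adjoint functor theorem [ML, V.6]. Universal weak morphisms were studied for 2-monads by Blackwell, Kelly and Power [BKP, §§3–4]. The idea of obtaining a 2-cell by mapping the universal object into a 2-categorical limit is theirs; for the lax version see Lack and Shulman [LS, §2.4]. Lemma 2 is a concrete relative of Lack's results on inserters of lax morphisms [La]. Gurski, Johnson and Osorno [GJO] apply these ideas to the homotopy theory of symmetric monoidal categories.

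None of these results is assumed below. To use that theory one would have to present a suitable 2-monad, identify its lax morphisms, and invoke the general existence theorems. One would also have to adapt it to Case I, where functors are lax for one product and strong for the other. The direct argument avoids these steps.

## 2. Definitions

These are the definitions of [Y, §2], written as equations. As in [ML], a category has a set of objects and a set of morphisms, and is *small* if these lie in a fixed universe. The pair $(\square,e)$ always stands for either $(\oplus,0)$ or $(\otimes,1)$.

A **bipermutative category** is a category $C$ with objects $0,1$, functors $\oplus,\otimes:C\times C\to C$, and morphisms $\xi^\square_{x,y}:x\square y\to y\square x$, subject to two groups of axioms. The first group is required both for objects and for morphisms, reading $0,1$ as identity morphisms in the latter case:

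$$
\begin{aligned}
&\text{(B1)}&& (x\square y)\square z=x\square(y\square z),\\
&\text{(B2)}&& e\square x=x=x\square e,\\
&\text{(B3)}&& x\otimes 0=0=0\otimes x,\\
&\text{(B4)}&& (x\oplus y)\otimes z=(x\otimes z)\oplus(y\otimes z).
\end{aligned}
$$

The second group says that each $\xi^\square$ is natural and that, with $xy=x\otimes y$,

$$
\begin{gathered}
\xi^\square_{y,x}\circ\xi^\square_{x,y}=\mathrm{id},\qquad
\xi^\square_{x,y\square z}=(\mathrm{id}\,\square\,\xi^\square_{x,z})\circ(\xi^\square_{x,y}\,\square\,\mathrm{id}),\\
\xi^\otimes_{x,0}=\mathrm{id}_0,\qquad
\xi^\oplus_{x,y}\otimes\mathrm{id}_z=\xi^\oplus_{xz,yz},\\
\delta_{x\oplus y,z,w}=(\mathrm{id}\oplus\xi^\oplus_{xw,yz}\oplus\mathrm{id})\circ(\delta_{x,z,w}\oplus\delta_{y,z,w}).
\end{gathered}
$$

Here $\delta_{x,y,z}=(\xi^\otimes_{y,x}\oplus\xi^\otimes_{z,x})\circ\xi^\otimes_{x,y\oplus z}$ is the left distributivity isomorphism. Observe:

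> $(\ast)$ Once (B1)–(B4) hold for objects, every remaining axiom is an equation between two parallel morphisms.

A **bimonoidal functor** $F:A\to C$ is a functor with four **constraints**: two natural transformations $F_\square:Fa\,\square\,Fb\to F(a\square b)$ and two morphisms $F_e:e\to Fe$. They satisfy

$$
\begin{aligned}
&\text{(F1)}&& F_\square\circ(F_\square\,\square\,\mathrm{id})=F_\square\circ(\mathrm{id}\,\square\,F_\square),\\
&\text{(F2)}&& F_\square\circ(F_e\,\square\,\mathrm{id})=\mathrm{id}=F_\square\circ(\mathrm{id}\,\square\,F_e),\\
&\text{(F3)}&& F_\otimes\circ(\mathrm{id}\otimes F_0)=F_0=F_\otimes\circ(F_0\otimes\mathrm{id}),\\
&\text{(F4)}&& F_\otimes\circ(F_\oplus\otimes\mathrm{id})=F_\oplus\circ(F_\otimes\oplus F_\otimes),\\
&\text{(F5)}&& F_\square\circ\xi^\square=F(\xi^\square)\circ F_\square .
\end{aligned}
$$

Yau lists only the first equation of (F3). The second follows from it by (F5), naturality of $\xi^\otimes$, and $\xi^\otimes_{-,0}=\mathrm{id}$.

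The functor $F$ is **multiplicatively strong** if $F_\otimes$ and $F_1$ are invertible. It is **strict** if all four constraints are identities. Thus a strict functor is just a functor preserving $0,1,\oplus,\otimes,\xi^\oplus,\xi^\otimes$.

Composites have constraints $(GF)_\square=G(F_\square)\circ G_\square$ and $(GF)_e=G(F_e)\circ G_e$. In particular, if $G$ is strict, the constraints of $GF$ are the images under $G$ of those of $F$. Equality of bimonoidal functors always includes equality of constraints.

A natural transformation $\theta:F\Rightarrow G$ is **bimonoidal** if

$$\theta_{a\square b}\circ F_\square=G_\square\circ(\theta_a\,\square\,\theta_b)\qquad\text{and}\qquad\theta_e\circ F_e=G_e .$$

A **bimonoidal adjunction** is an adjunction whose two functors, unit and counit are bimonoidal.

## 3. The universal admissible functor

**Lemma 1.** *For each bipermutative category $A$ there are a bipermutative category $QA$, small if $A$ is small, and an admissible $R:A\to QA$ with the following property. For every admissible $F:A\to C$ there is a unique strict $\overline F:QA\to C$ with $\overline FR=F$.*

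*Proof.* Call a subcategory of a bipermutative category a *subalgebra* if it contains $0$ and $1$, is closed under $\oplus$ and $\otimes$, and contains $\xi^\square_{x,y}$ whenever it contains $x$ and $y$. A subalgebra is bipermutative, and its inclusion is strict.

For admissible $F:A\to C$, let $\langle F\rangle$ be the smallest subalgebra of $C$ containing the following *generators*:

- the objects and morphisms in the image of $F$;
- the components of the four constraints of $F$;
- in Case I, the inverses of the components of $F_\otimes$ and $F_1$.

Then $F$ corestricts to an admissible functor $A\to\langle F\rangle$.

Put $\kappa=\max(\aleph_0,|\mathrm{Mor}\,A|)$. The subalgebra $\langle F\rangle$ is obtained by closing at most $\kappa$ generators under finitely many finitary operations. So it has at most $\kappa$ objects and morphisms.

Let $\{F^i:A\to C^i\}_{i\in I}$ be the set of all admissible functors out of $A$ for which the object set and morphism set of the target are subsets of $\kappa$. Relabelling the objects and morphisms of $\langle F\rangle$ shows that every admissible $F:A\to C$ equals $HF^i$ for some $i\in I$ and some strict $H:C^i\to C$.

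With componentwise structure, $\prod_i C^i$ is bipermutative, its projections are strict, and $\Phi=(F^i)_i:A\to\prod_iC^i$ is admissible. Define $QA=\langle\Phi\rangle$, and let $R:A\to QA$ be the corestriction of $\Phi$. If $A$ is small, so are $I$ and $QA$.

*Existence.* If $F=HF^i$, let $\overline F$ be the restriction of $H\circ\mathrm{pr}_i$ to $QA$.

*Uniqueness.* Suppose $K,K':QA\to C$ are strict and $KR=K'R$. The objects and morphisms on which $K$ and $K'$ agree form a subalgebra of $QA$. It contains the image of $R$ and the constraints of $R$. In Case I it also contains the required inverses, since functors that agree on an isomorphism agree on its inverse. It therefore contains all the generators, so $K=K'$. ∎

## 4. The category of candidate units

Let $R:A\to C$ be admissible and $L:C\to A$ strict, with $LR=\mathrm{Id}_A$. Put $T=RL$. Since $L$ is strict, the constraints of the bimonoidal functor $T$ are

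$$(T_\square)_{x,y}=(R_\square)_{Lx,Ly},\qquad T_e=R_e .$$

Since $LR=\mathrm{Id}_A$, we have $LT=L$ and $TR=R$, and $L$ sends these constraints to identities.

Define a category $E$ as follows.

- An object is a pair $(x,u)$, where $x\in C$ and $u:x\to Tx$ satisfies $Lu=\mathrm{id}_{Lx}$.
- A morphism $(x,u)\to(x',u')$ is a morphism $g:x\to x'$ of $C$ with $u'\circ g=Tg\circ u$.

The forgetful functor $U:E\to C$ is faithful. It also reflects isomorphisms: if $g$ is invertible in $C$, then $u'\circ g=Tg\circ u$ gives $u\circ g^{-1}=T(g^{-1})\circ u'$.

**Lemma 2.**

(a) *The category $E$ has a bipermutative structure for which $U$ is strict, with unit objects $(e,T_e)$ and*

$$(x,u)\,\square\,(y,v)=\bigl(x\square y,\ T_\square\circ(u\square v)\bigr).$$

(b) *There is an admissible $\widetilde R:A\to E$ with $\widetilde Ra=(Ra,\mathrm{id})$ and $U\widetilde R=R$.*

*Proof.* (a) The stated pairs are objects of $E$, because $L$ is strict and sends $T_e$, $T_\square$, $u$ and $v$ to identities.

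Let $g:(x,u)\to(x',u')$ and $h:(y,v)\to(y',v')$ be morphisms of $E$. Naturality of $T_\square$ gives

$$T_\square\circ(u'\square v')\circ(g\square h)=T_\square\circ(Tg\,\square\,Th)\circ(u\square v)=T(g\square h)\circ T_\square\circ(u\square v).$$

Naturality of $\xi^\square$ and (F5) give

$$T_\square\circ(v\square u)\circ\xi^\square_{x,y}=T_\square\circ\xi^\square_{Tx,Ty}\circ(u\square v)=T(\xi^\square_{x,y})\circ T_\square\circ(u\square v).$$

So $g\square h$ and $\xi^\square_{x,y}$ are morphisms of $E$. This defines the functors $\oplus,\otimes$ and the symmetries of $E$, and $U$ preserves all the data.

Next we check (B1)–(B4) for objects $(x,u),(y,v),(z,w)$. The first components agree because $C$ is bipermutative. By functoriality of $\square$, the required equalities of second components are, in order,

$$
\begin{aligned}
T_\square\circ(T_\square\,\square\,\mathrm{id})\circ(u\square v\square w)&=T_\square\circ(\mathrm{id}\,\square\,T_\square)\circ(u\square v\square w),\\
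T_\square\circ(T_e\,\square\,\mathrm{id})\circ(\mathrm{id}_e\,\square\,u)&=u=T_\square\circ(\mathrm{id}\,\square\,T_e)\circ(u\,\square\,\mathrm{id}_e),\\
T_\otimes\circ(\mathrm{id}\otimes T_0)\circ(u\otimes\mathrm{id}_0)&=T_0=T_\otimes\circ(T_0\otimes\mathrm{id})\circ(\mathrm{id}_0\otimes u),\\
T_\otimes\circ(T_\oplus\otimes\mathrm{id})\circ\bigl((u\oplus v)\otimes w\bigr)&=T_\oplus\circ(T_\otimes\oplus T_\otimes)\circ\bigl((u\otimes w)\oplus(v\otimes w)\bigr).
\end{aligned}
$$

For $n=1,\dots,4$, the $n$th line is axiom (F$n$) for $T$ composed with axiom (B$n$) for the morphisms $u,v,w$ of $C$.

By $(\ast)$, each remaining axiom equates two parallel morphisms of $E$. These have the same image under the faithful functor $U$, so they are equal.

(b) Since $TR=R$, the formulas $\widetilde Ra=(Ra,\mathrm{id})$ and $\widetilde Rg=Rg$ define a functor $A\to E$.

For any object $(x,u)$ of $E$ we have $Tu=RLu=\mathrm{id}$. Hence $u$ is itself a morphism of $E$,

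$$u:(x,u)\longrightarrow(Tx,\mathrm{id})=\widetilde RLx .$$

Apply this to the objects $\widetilde Ra\,\square\,\widetilde Rb=(Ra\,\square\,Rb,\ (R_\square)_{a,b})$ and $(e,R_e)$. It shows that the constraints of $R$ are morphisms of $E$:

$$R_\square:\widetilde Ra\,\square\,\widetilde Rb\to\widetilde R(a\square b),\qquad R_e:(e,R_e)\to\widetilde Re .$$

Take these as the constraints of $\widetilde R$. Their naturality and (F1)–(F5) follow from the same properties of $R$, because $U$ is strict and faithful. Thus $\widetilde R$ is bimonoidal and $U\widetilde R=R$. It is admissible because $U$ reflects isomorphisms. ∎

## 5. Proof of Theorem A

**The functors.** Let $R_A:A\to QA$ be as in Lemma 1. For admissible $f:A\to B$, define strict functors

$$Qf=\overline{R_B\circ f}:QA\to QB,\qquad L_A=\overline{\mathrm{Id}_A}:QA\to A .$$

By definition, $Qf\circ R_A=R_B\circ f$ and $L_AR_A=\mathrm{Id}_A$. In particular (3) holds.

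By Lemma 1, two strict functors out of $QA$ are equal if their composites with $R_A$ are equal. This gives $Q(\mathrm{Id}_A)=\mathrm{Id}_{QA}$. For admissible $f':B\to B'$ it gives $Q(f'f)=Qf'\circ Qf$, since both sides compose with $R_A$ to $R_{B'}f'f$. For strict $f$ it gives $L_B\circ Qf=f\circ L_A$, since both sides are strict and compose with $R_A$ to $f$. So $Q$ is a functor and (2) holds.

**The adjunction.** Apply Lemma 2 with $C=QA$, $R=R_A$ and $L=L_A$. By Lemma 1 there is a strict functor

$$S:QA\to E\qquad\text{with}\qquad SR=\widetilde R .$$

The functor $US$ is strict and $USR=R$, so $US=\mathrm{Id}_{QA}$ by uniqueness. We may therefore write

$$Sx=(x,\eta_x),\qquad \eta_x:x\to RLx,$$

and $Sg=g$ for each morphism $g$. Now:

- $\eta:\mathrm{Id}\Rightarrow RL$ is natural, because each $Sg$ is a morphism of $E$.
- $\eta$ is bimonoidal, because strictness of $S$ gives $\eta_{x\square y}=T_\square\circ(\eta_x\,\square\,\eta_y)$ and $\eta_e=T_e$.
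- $L\eta_x=\mathrm{id}$, because $Sx$ is an object of $E$.
- $\eta_{Ra}=\mathrm{id}$, because $SRa=\widetilde Ra=(Ra,\mathrm{id})$.

The last two equations are the triangle identities for the unit $\eta$ and the identity counit. That counit is bimonoidal because $LR=\mathrm{Id}_A$ as bimonoidal functors. So $L\dashv R$ is a bimonoidal adjunction satisfying (1). ∎

## 6. Remarks

**Homotopy theories.** At the end of [Y, §3], Yau notes that his construction does not give an adjunction between multiplicatively strong and strict functors, because his $L$ is not strict. He also notes that no corresponding equivalence of homotopy theories is known.

Lemma 1 says that our $Q$ is left adjoint to the inclusion of strict functors into admissible ones, with unit $R$ and counit $L$. Restrict to small categories. Let $\mathcal W$ be any class of admissible functors that has the 2-out-of-3 property and contains those inducing homotopy equivalences of classifying spaces. Adjoint functors induce homotopy equivalences, so $R_A,L_A\in\mathcal W$. By clause (3), $f\in\mathcal W$ if and only if $Qf\in\mathcal W$. Thus, in both cases, $Q$ and the inclusion form an adjoint equivalence of homotopy theories in the sense of [GJO, §1]: both functors preserve weak equivalences, and the unit and counit are weak equivalences.

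**The two cases need different functors $Q$.** In Case II one cannot require every $R_A$ to be multiplicatively strong. Otherwise every bimonoidal functor $f=L_B\circ Qf\circ R_A$ would be multiplicatively strong. For a counterexample, regard the ordered semiring $\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$, as a bipermutative category. The functor from the terminal category that selects $\infty$ is bimonoidal, and its constraint $1\to\infty$ is not invertible.

**Explicitness.** Our $QA$ is specified by a universal property and is not Yau's category of polynomials. His construction also provides a formula for its hom-sets. That formula is not part of his theorem and is not used in his application to infinite loop space theory [Y, §4]. No such formula is claimed here.
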